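\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Zigzag lists and a short proof of the genus formula for the irregular octahedral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Sun's theorem that the octahedral graph $K_{2m}-mK_2$ has genus $\lceil (m-1)(m-3)/3\rceil$ when $m \equiv 2 \pmod 3$. One zigzag sequence, with a small adjustment depending on the parity of $m$, generates the embeddings for all $m \geq 8$. The proof uses no orientable cascades and can be checked entirely by hand.
\end{abstract}

\section{Introduction}

The \emph{octahedral graph} $O_{2m}$ is the complete graph $K_{2m}$ minus a perfect matching. Jungerman and Ringel~\cite{JR} showed that it triangulates an orientable surface when $m \not\equiv 2 \pmod 3$, and conjectured that the Euler lower bound is attained in the remaining residue as well. Sun~\cite{Sun-Index2} proved their conjecture. His later work on complete graphs minus a matching~\cite{Sun-Matching} concerns a different residue, and we know of no other proof.

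Sun's argument rests on orientable cascades, which are nonorientable current graphs with orientable derived embeddings. It needs four infinite families of them, one for each relevant residue of $2m$ modulo $24$. It also needs three individual cascades, for $2m=28,34,40$, and three explicit rotation systems, for $2m=10,16,22$. The last four edges are supplied by a handle and by edge flips that depend on the embedding.

We keep Sun's plan of setting four vertices aside and joining them at the end, but we replace the embeddings. The other vertices are divided into three layers, and the triangles between layers are read off from one zigzag sequence. Rotations are verified by counting how often a walk switches between two copies of this sequence. Only the parity of $m$ matters, and the construction works from $m=8$ onward. The case $m=5$ needs just six short cycles in the octahedron.

Several ingredients are classical. Our lists of triangles encode ordinary index~3 current graphs, in the tradition of the zigzag ladders of Youngs~\cite{Youngs} (see also \cite[\S 9]{Ringel} and \cite{Sun-Simul}), and the two-step list used for odd $m$ is a version of his globular rung. Edge flips and the merging of two half-vertices across a handle are standard in the proof of the Map Color Theorem~\cite[\S 7]{Ringel}. None of the embeddings in these works is used below.

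\section{Graph embeddings in surfaces}

All surfaces are closed and orientable, and $\gamma(G)$ is the genus of $G$. For background, see Gross and Tucker~\cite{GT}. By Euler's formula, a connected simple graph with $V\geq 3$ vertices and $E$ edges satisfies
\begin{equation}\label{eq-euler}
\gamma(G) \geq \frac{E-3V+6}{6},
\end{equation}
and the right-hand side is the genus of any triangular embedding of $G$.

We describe embeddings by listing oriented triangles $[v,p,q]=[p,q,v]=[q,v,p]$. The \emph{link} of $v$ is the digraph with an arc $p\to q$ for each triangle $[v,p,q]$. Suppose that every link is a single directed cycle. Then each edge lies in two triangles, which traverse it in opposite directions, and the triangles at each vertex form a disk. So the triangles are the faces of an orientable embedding, and the links are its rotations.

To \emph{cap} a directed cycle with a new vertex $X$ is to add the triangle $[X,p,q]$ for each arc $p\to q$ of the cycle. The link of $X$ is then that cycle. If the cycle passes through $p\to v\to q$, the link of $v$ gains the path
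\begin{equation}\label{eq-cap}
q \to X \to p.
\end{equation}

We modify embeddings in two ways. A \emph{flip} deletes the common edge $pq$ of two faces $[r,p,q]$ and $[s,q,p]$ and draws $rs$ in its place. The other operation adds a handle.

\begin{lemma}\label{lem-handle}
Let $F$ and $F'$ be distinct triangular faces. A handle joining $F$ to $F'$ allows either of the following, and leaves all other faces unchanged.
\begin{enumerate}
\item[(i)] If $p,q$ are vertices of $F$ and $r,s$ are vertices of $F'$, add the edges $pr$, $ps$, $qr$, $qs$.
\item[(ii)] If $F=[u,p,q]$ and $u',r$ are vertices of $F'$, add the edges $rp$ and $rq$, and merge $u$ with $u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The handle replaces $F$ and $F'$ by an annulus. For (i), the edges $pr$ and $qs$ cut it into two disks, each incident with all four vertices. Draw $ps$ in one and $qr$ in the other. For (ii), the edge $uu'$ cuts the annulus into a disk. Draw $rp$ and $rq$ in it and contract $uu'$.
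\end{proof}

\section{Zigzag lists}

Fix $k\geq 2$. The vertices of $O_{6k}$ form three \emph{layers} $A=\{a_j\}$, $B=\{b_j\}$ and $C=\{c_j\}$, with subscripts in $\mathbb{Z}_{2k}$. The nonadjacent pairs are $a_ja_{j+k}$, $b_jb_{j+k}$ and $c_jc_{j+k}$.

Let $(U,W)$ be one of $(A,B)$, $(B,C)$, $(C,A)$. We say that the edge $u_jw_{j+p}$ has \emph{class} $p$. A \emph{$(U,W)$-list} is a sequence of classes in which each \emph{step} $p\to q$ is assigned to $U$ or to $W$. A step with \emph{difference} $\Delta=q-p$ generates, for every $j\in\mathbb{Z}_{2k}$, the triangle
$$[u_j,\,w_{j+p},\,u_{j-\Delta}] \ \text{ if it is a $U$-step}, \qquad [u_j,\,w_{j+p},\,w_{j+q}] \ \text{ if it is a $W$-step}.$$
A step has \emph{length} $d$ if $\Delta=\pm d$, where $1\leq d\leq k-1$.

Let $Z=(0,\,k-2,\,1,\,k-3,\,\dotsc)$ be the zigzag ordering of $0,\dotsc,k-2$, and let $\overline{Z}$ be its reverse. Concatenating two translates gives an ordering
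$$S=(Z+k,\ \overline{Z}+1)$$
of $1,\dotsc,2k-2$ that begins with $k$ and ends with $1$. From it we form the open list $L=(-1,S)$ and the closed list $L^\circ=(1,S)$. Each has $2k-2$ steps. Call the first $k-1$ steps the \emph{front} and the others the \emph{back}. If $\delta_{k-2},\dotsc,\delta_1$ are the successive differences of $Z$, so that $\delta_d=\pm d$, then modulo $2k$ the differences of the two lists are
\begin{equation}\label{eq-diff}
\begin{array}{r|l|l}
 & \text{front} & \text{back}\\ \hline
L & 1-k,\ \delta_{k-2},\dotsc,\delta_1 & 1-k,\ -\delta_1,\dotsc,-\delta_{k-2}\\
L^\circ & k-1,\ \delta_{k-2},\dotsc,\delta_1 & 1-k,\ -\delta_1,\dotsc,-\delta_{k-2}
\end{array}
\end{equation}
We use them as follows.
\begin{itemize}
\item For $(B,C)$, take $L$, with its front assigned to $C$ and its back to $B$.
\item For $(C,A)$, take $L$, with its front assigned to $C$ and its back to $A$, and then reverse it.
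\item For $(A,B)$, take $L^\circ$, with its front assigned to $B$ and its back to $A$, and adjust it as described next.
\end{itemize}

When $k$ is even, add $1$ to every class of $L^\circ$.

When $k$ is odd, put $e=(k-1)/2$, so that the middle four terms of $S$ are $e+k-1$, $e+k$, $e+1$, $e$. Delete the terms $e+k$ and $e+1$. The resulting step $e+k-1\to e$ still has difference $1-k$, and we assign it to $A$. We have lost a $B$-step of difference $1$ and an $A$-step of difference $-1$. Restore these in a second closed list, $-1\xrightarrow{B}0\xrightarrow{A}-1$. Finally, subtract $e+1$ from every class in both closed lists.

The $(B,C)$- and $(C,A)$-lists omit only the class $0$. The $(A,B)$-lists omit only the classes $0$ and $\ell$, where
$$\ell=1 \ \text{ for even $k$}, \qquad \ell=k-1 \ \text{ for odd $k$}.$$
We write $p\leadsto q$ for a directed path from $p$ to $q$.

\begin{lemma}\label{lem-links}
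The triangles generated by these lists give the following links. Each link consists of the stated disjoint paths, and these contain every neighbor in $O_{6k}$ except the ones marked as omitted.
$$\begin{array}{l|l|l}
\text{vertex} & \text{paths} & \text{omitted}\\ \hline
a_j & c_{j+1}\leadsto c_{j-1} & c_j,\ b_j,\ b_{j+\ell}\\
b_j & c_{j-1}\leadsto c_{j+1} & c_j,\ a_j,\ a_{j-\ell}\\
c_j,\ k\text{ even} & a_{j+1}\leadsto b_{j+1},\quad b_{j-1}\leadsto a_{j-1} & a_j,\ b_j\\
c_j,\ k\text{ odd} & a_{j+1}\leadsto a_{j-1},\quad b_{j-1}\leadsto b_{j+1} & a_j,\ b_j
\end{array}$$
\end{lemma}
\begin{proof}
By symmetry, take $j=0$. Let $U$ be a layer, with $V$ before it and $W$ after it in the cyclic order $A,B,C$. A step $p\to q$ of difference $\Delta$ contributes these arcs to the link of $u_0$:
$$\begin{array}{l|l|l}
 & \text{not a $U$-step} & \text{a $U$-step}\\ \hline
\text{in a $(U,W)$-list} & w_p\to w_q & w_p\to u_{-\Delta},\quad u_\Delta\to w_q\\
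\text{in a $(V,U)$-list} & v_{-q}\to v_{-p} & v_{-q}\to u_{-\Delta},\quad u_\Delta\to v_{-p}
\end{array}$$
By \eqref{eq-diff}, each of $\pm1,\dotsc,\pm(k-1)$ is the difference of exactly one $U$-step, and the two $U$-steps of a given length belong to different pairs of layers. The link is therefore traced by this rule:
\begin{quote}
Read $(U,W)$-lists forward and $(V,U)$-lists backward. On reaching a $U$-step of difference $\Delta$, jump through $u_{-\Delta}$ to the far side of the other $U$-step of the same length.
\end{quote}
Suppose that two open lists contain $n$ $U$-steps each, with the same lengths in the same reading order. The rule then traces two disjoint paths that cover both lists and switch lists $n$ times. Each path ends on the list where it began if $n$ is even, and on the other list if $n$ is odd.

At $c_0$, both lists are read as $L$ reversed, one from $a_1$ to $a_{-1}$ and the other from $b_{-1}$ to $b_1$. Each meets its $C$-steps in the order of lengths $1,2,\dotsc,k-1$. Taking $n=k-1$ gives the last two rows of the lemma.

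At $a_0$, we read $L$ from $c_1$ to $c_{-1}$, and at $b_0$ we read $L$ from $c_{-1}$ to $c_1$. In either case, $L$ meets the $U$-steps in the order of lengths $k-1,1,2,\dotsc,k-2$. The list $L^\circ$, read forward at $a_0$ and backward at $b_0$, meets them in the same cyclic order. When $k$ is odd, its step of length $1$ has been moved to the two-step list. The jump of length $1$ from $L$ then goes once around that list and returns to $L$, so it is only a detour.

Cut the remaining closed list open just before its $U$-step of length $k-1$. The number of switches is $k-1$ for even $k$ and $k-2$ for odd $k$, so it is always odd. The path from the start of $L$ thus reaches the end of the cut list. There it continues as the path from the start of the cut list, which reaches the end of $L$. The link is a single path, as claimed.
\end{proof}

For example, when $k=3$ the $(B,C)$-list is $5\xrightarrow{C}3\xrightarrow{C}4\xrightarrow{B}2\xrightarrow{B}1$, and the $(A,B)$-lists are $1\xrightarrow{A}5\xrightarrow{B}1$ and $3\xrightarrow{B}4\xrightarrow{A}3$. The link of $a_0$ is the path
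$$c_1,\ c_3,\ c_2,\ a_4,\ b_5,\ b_1,\ a_2,\ c_4,\ a_5,\ b_3,\ b_4,\ a_1,\ c_5.$$

\section{The octahedral graphs}

\begin{theorem}[Sun~\cite{Sun-Index2}]
If $m\equiv 2\pmod 3$, then
$$\gamma(O_{2m})=\left\lceil \frac{(m-1)(m-3)}{3}\right\rceil.$$
\end{theorem}
\begin{proof}
Write $m=3k+2$, so that the right-hand side is $3k^2$. The lower bound is \eqref{eq-euler}, and for $k=0$ the graph is a planar 4-cycle. For $k\geq1$, we regard $O_{2m}$ as $O_{6k}$ together with four vertices $w,x,y,z$, each adjacent to all of $O_{6k}$, and the four edges
$$wy,\quad wz,\quad xy,\quad xz.$$

In each case below, we cap $r$ directed cycles in $O_{6k}$, of total length $24k$, to obtain a triangular embedding. It has $6k+r$ vertices and $18k^2+18k$ edges, so its genus is $3k^2+1-r/2$. We may therefore add one handle when $r=4$ and two handles when $r=6$. In each case the flips involve pairwise disjoint pairs of faces, and the handles are attached to faces that no flip has touched.

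\medskip
\noindent\textbf{Even $k\geq2$.} Here $\ell=1$. Start with the triangles of Lemma~\ref{lem-links}, and cap the cycles formed by the following paths, as $j$ ranges over $\mathbb{Z}_{2k}$:
$$\begin{array}{llll}
w: & a_j,\ b_{j+1},\ c_{j+2},\ a_{j+2} \qquad & x: & a_j,\ b_j,\ c_j,\ a_{j-1}\\
y: & a_j,\ c_j,\ b_{j+1},\ a_{j+1} & z: & a_j,\ c_{j-1},\ b_{j-1},\ a_{j-2}.
\end{array}$$
The paths for $x$ and for $y$ form Hamiltonian cycles. Those for $w$ form two disjoint cycles covering $O_{6k}$, as do those for $z$. We cap these four cycles with vertices $w_0,w_1,z_0,z_1$, where $w_i$ and $z_i$ are adjacent to $a_i$. By \eqref{eq-cap}, and ignoring the subscripts on $w$ and $z$, the links become the single cycles
$$\begin{array}{ll}
a_j. & c_{j+1}\leadsto c_{j-1},\ z,\ b_{j+1},\ w,\ c_j,\ y,\ b_j,\ x\\
b_j. & c_{j-1}\leadsto c_{j+1},\ w,\ a_{j-1},\ z,\ c_j,\ x,\ a_j,\ y\\
c_j. & a_{j+1}\leadsto b_{j+1},\ y,\ a_j,\ w,\ b_{j-1}\leadsto a_{j-1},\ x,\ b_j,\ z.
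\end{array}$$
So we have a triangular embedding with $r=6$. Perform these flips:
$$\begin{array}{c|ll|c}
\text{delete} & \multicolumn{2}{c|}{\text{faces}} & \text{add}\\ \hline
a_0b_0 & {[x,a_0,b_0]} & {[y,b_0,a_0]} & xy\\
a_0c_0 & {[w_0,c_0,a_0]} & {[y,a_0,c_0]} & w_0y\\
b_1c_1 & {[x,b_1,c_1]} & {[z_0,c_1,b_1]} & xz_0\\
a_{k-1}b_k & {[w_1,a_{k-1},b_k]} & {[z_1,b_k,a_{k-1}]} & w_1z_1\\
xc_k & {[x,b_k,c_k]} & {[x,c_k,a_{k-1}]} & a_{k-1}b_k\\
a_0c_1 & {[x,c_1,a_0]} & {[c_k,a_0,c_1]} & xc_k
\end{array}$$
The face $[c_k,a_0,c_1]$ comes from the last step $k\to-1$ of the $(C,A)$-list, and the others come from caps. The edges lost are $b_1c_1$, $a_0c_1$, $a_0b_0$ and $a_0c_0$.

Now use Lemma~\ref{lem-handle}(ii) twice. A handle from $[w_0,a_0,b_1]$ to $[w_1,c_1,a_1]$ restores $c_1a_0$ and $c_1b_1$ and merges $w_0,w_1$ into $w$. A handle from $[z_1,c_0,b_0]$ to $[z_0,a_0,c_{-1}]$ restores $a_0c_0$ and $a_0b_0$ and merges $z_0,z_1$ into $z$. The result is an embedding of $O_{2m}$ of genus $3k^2$.

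\medskip
\noindent\textbf{Odd $k\geq3$.} Here $\ell=k-1$ is even. Start with the triangles of Lemma~\ref{lem-links}, and cap the cycles formed by the following paths, as $j$ ranges over the even residues:
$$\begin{array}{llllllll}
w: & a_j, & b_j, & c_j, & b_{j+1}, & a_{j-\ell+1}, & c_{j-\ell+1}, & a_{j-\ell}\\
x: & a_j, & b_{j+\ell}, & c_{j+\ell+1}, & a_{j+\ell+1}, & b_{j+\ell+1}, & c_{j+\ell+2}, & a_{j+\ell+2}\\
y: & a_j, & c_{j-1}, & b_{j-1}, & a_{j-1}, & c_{j-2}, & b_{j-2}, & a_{j-\ell-2}\\
z: & a_j, & c_j, & a_{j-1}, & b_{j+\ell-1}, & c_{j+\ell-1}, & b_{j+\ell}, & a_{j+\ell}.
\end{array}$$
The first six vertices of each path include one even and one odd vertex of each layer. Each path advances $j$ by $\pm(k\pm1)$, which generates the even residues. All four cycles are therefore Hamiltonian. By \eqref{eq-cap}, the links become the single cycles
$$\begin{array}{lll}
a_j, & j\text{ even}. & c_{j+1}\leadsto c_{j-1},\ y,\ b_{j+\ell},\ x,\ c_j,\ z,\ b_j,\ w\\
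a_j, & j\text{ odd}. & c_{j+1}\leadsto c_{j-1},\ y,\ b_j,\ x,\ c_j,\ w,\ b_{j+\ell},\ z\\
b_j, & j\text{ even}. & c_{j-1}\leadsto c_{j+1},\ x,\ a_{j-\ell},\ y,\ c_j,\ w,\ a_j,\ z\\
b_j, & j\text{ odd}. & c_{j-1}\leadsto c_{j+1},\ x,\ a_j,\ y,\ c_j,\ z,\ a_{j-\ell},\ w\\
c_j, & j\text{ even}. & a_{j+1}\leadsto a_{j-1},\ z,\ a_j,\ x,\ b_{j-1}\leadsto b_{j+1},\ w,\ b_j,\ y\\
c_j, & j\text{ odd}. & a_{j+1}\leadsto a_{j-1},\ w,\ a_j,\ x,\ b_{j-1}\leadsto b_{j+1},\ z,\ b_j,\ y.
\end{array}$$
So we have a triangular embedding with $r=4$. Perform these flips:
$$\begin{array}{c|ll|c}
\text{delete} & \multicolumn{2}{c|}{\text{faces}} & \text{add}\\ \hline
a_0b_\ell & {[x,a_0,b_\ell]} & {[y,b_\ell,a_0]} & xy\\
b_0c_0 & {[w,b_0,c_0]} & {[y,c_0,b_0]} & wy\\
za_0 & {[z,b_0,a_0]} & {[z,a_0,c_0]} & b_0c_0\\
a_\ell c_\ell & {[x,c_\ell,a_\ell]} & {[z,a_\ell,c_\ell]} & xz\\
wb_\ell & {[w,a_\ell,b_\ell]} & {[w,b_\ell,c_\ell]} & a_\ell c_\ell
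\end{array}$$
The edges of $O_{2m}$ still missing are the four that join $\{w,a_0\}$ to $\{z,b_\ell\}$. Lemma~\ref{lem-handle}(i) adds them with a handle from $[w,a_0,b_0]$ to $[z,b_\ell,a_\ell]$, and the genus is again $3k^2$.

\medskip
\noindent\textbf{$k=1$.} No lists are needed. Cap these six cycles of the octahedron $O_6$:
$$\begin{array}{llllll}
w: & (a_0,b_0,a_1,c_1,b_1,c_0) \quad & y_0: & (a_0,b_1,c_1) \quad & z_0: & (a_0,c_1,b_0)\\
x: & (a_1,b_1,a_0,c_0,b_0,c_1) & y_1: & (a_1,b_0,c_0) & z_1: & (a_1,c_0,b_1).
\end{array}$$
Three of the links are
$$\begin{array}{ll}
a_0. & b_0,\ w,\ c_0,\ x,\ b_1,\ y_0,\ c_1,\ z_0\\
b_0. & a_1,\ w,\ a_0,\ z_0,\ c_1,\ x,\ c_0,\ y_1\\
c_0. & a_0,\ w,\ b_1,\ z_1,\ a_1,\ y_1,\ b_0,\ x,
\end{array}$$
and the links of $a_1,b_1,c_1$ follow by exchanging $0$ with $1$ and $w$ with $x$. So we have a triangular embedding with $r=6$. Flip $a_0b_0$, $b_0c_1$, $a_0b_1$ and $b_1c_1$ to gain $wz_0$, $xz_0$, $xy_0$ and $wy_0$, respectively.

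By Lemma~\ref{lem-handle}(ii), a handle from $[y_0,c_1,a_0]$ to $[y_1,b_0,c_0]$ restores $b_0c_1$ and $b_0a_0$ and merges $y_0,y_1$ into $y$. A handle from $[z_0,a_0,c_1]$ to $[z_1,b_1,a_1]$ restores $b_1a_0$ and $b_1c_1$ and merges $z_0,z_1$ into $z$. This embeds $O_{10}$ with genus $3$.
\end{proof}

\section{Concluding Remarks}

Two choices keep the number of cases small. First, the two zigzags in $S$ meet at their inner ends. The lists then begin and end at the classes $\pm1$, rather than near $\pm k/2$, so the capping cycles do not depend on $k$ modulo $4$. Second, we allow two of the four added vertices to start out in halves. Each merge costs a handle, but the same handle restores two flipped edges. The parity of $k$ still enters through the number of switches in Lemma~\ref{lem-links}, and it would be interesting to remove this last distinction.

\end{document}
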